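\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\el}{\mathsf{e}}
\DeclareMathOperator{\disc}{Disc}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem*{thm-quote}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
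\newtheorem{defi}[thm]{Definition}

\title[Positive Proportion Non-vanishing of Class Group $L$-functions]{Positive Proportion Non-vanishing of Class Group $L$-functions in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a number field $E$ of degree $n$ and large discriminant satisfies $\Reg(E)\leq|\disc(E)|^{1/6-\varepsilon}$, then a positive proportion of its class group $L$-functions do not vanish at the central point. The proportion depends only on $n$ and $\varepsilon$.

We use the recent proof of the extended Riemann hypothesis, which combined with earlier methods yields the proportion $|\disc(E)|^{-\varepsilon}$. There are two new ingredients. The first is a bound for the number of relations between ideals of small norm in the class group, proved by the determinant method and an entropy argument. The second is a positivity argument that removes the dual sum from a mollified first moment. No second moment of $L$-functions is required.
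\end{abstract}
\maketitle

\section{Introduction}
For a number field $E$ we write $D$ for the absolute value of the discriminant, $R$ for the regulator and $h$ for the class number. The purpose of this paper is to prove the following.

\begin{thm}\label{thm:main}
For every $n\geq2$ and $\varepsilon>0$ there is $c=c(n,\varepsilon)>0$ with the following property. If $E$ has degree $n$, $D\geq 1/c$ and $R\leq D^{1/6-\varepsilon}$, then
\begin{equation*}
h^{-1}\#\left\{\chi\in\widehat{\Cl(E)}\mid L(1/2,\chi)\neq0\right\}\geq c\;.
\end{equation*}
\end{thm}

In fixed degree $hR=D^{1/2+o(1)}$ by the Brauer--Siegel theorem. Hence Theorem \ref{thm:main} is a special case of the next statement.

\begin{thm}\label{thm:subgroup}
For every $n\geq2$ and $\varepsilon>0$ there is $c=c(n,\varepsilon)>0$ with the following property. Let $E$ have degree $n$ and $D\geq1/c$, and let $\G<\widehat{\Cl(E)}$ be a subgroup of order at least $D^{1/3+\varepsilon}$. Then for at least $c|\G|$ characters $\chi\in\G$ the function $L(s,\chi)$ has no zero in the disc $|s-1/2|\leq c/\log D$.
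\end{thm}

Nothing is assumed about the signature, the Galois group, the subfields or the ramification of $E$. Theorem \ref{thm:main} applies, for example, to Duke's totally real $S_n$ fields with $R\ll(\log D)^{n-1}$ \cite{Duke}, and to all CM fields whose maximal real subfield has discriminant at most $D^{1/3-\varepsilon}$.

We make essential use of the extended Riemann hypothesis (ERH). It was proved in the preprint \cite{OpenAI}; see \cite[Theorem 1.1 and Corollary 21.9]{Liu} for an alternative argument.
\begin{thm-quote}[ERH]
If $\chi$ is a finite order Hecke character of a number field, then all zeros of $L(s,\chi)$ in the strip $0<\Re s<1$ lie on the line $\Re s=1/2$.
\end{thm-quote}
These works are very recent. A reader who prefers not to rely on them should regard Theorems \ref{thm:main} and \ref{thm:subgroup} as conditional on ERH. Theorem \ref{thm:relations} below does not use it.

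The problem in arbitrary degree was taken up by Khayutin \cite{Khayutin}. Using toral periods of the Epstein zeta function he obtained the proportion $D^{-1/4-\varepsilon}$ whenever $R=o(D^{1/4})$, and he observed that the Lindel\"of hypothesis improves this to $D^{-\varepsilon}$. More is known for imaginary quadratic fields. Blomer \cite{Blomer} obtained the proportion $\gg\prod_{p\mid D}(1-1/p)$ by mollification, and the one-level density theorem of Fouvry and Iwaniec \cite{FouvryIwaniec} gives a positive proportion under ERH. For CM fields we refer to Masri \cite{Masri}, Miller and Peckner \cite{MillerPeckner} and Yang \cite{Yang}. We are not aware of an earlier positive proportion result for any sequence of fields without a subfield of index two, even assuming ERH.

The standard consequences of ERH fall short for the following reasons. The explicit formula bounds the average order of vanishing by $\log D/(2\log h)+o(1)$, and this is at least $1-o(1)$. Such a bound is useful in the quadratic case only because the $L$-functions there are self-dual and vanish to even order. The mollifier method calls for a second moment of Dirichlet polynomials that are longer than the size of the family. Finally, the approximate orthogonality of the family on short Dirichlet polynomials, on which the moment bounds of Soundararajan \cite{Sound} and Harper \cite{Harper} depend, is itself a problem when $R$ is a power of $D$.

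Theorem \ref{thm:main} does not cover the whole range of \cite{Khayutin}: we have no improvement for $D^{1/6}\leq R\leq D^{1/4}$. We have also made no attempt to compute $c$.

\subsection{Relations in the Class Group}
Orthogonality amounts to saying that there are few relations $\fa\sim\fb$ between ideals of small norm. The usual tool is the fact that a generator of $E$ has height $\gg D^{1/(2n-2)}$, cf.\ \cite{Silverman,EllenbergVenkatesh}. It deteriorates with the degree, and it does not see a relation all of whose generators have very unbalanced archimedean absolute values. We prove a substitute whose exponent is independent of $n$.

\begin{thm}\label{thm:relations}
For every $n\geq2$ and $\kappa>0$ there is $\delta>0$ with the following property. Let $E$ have degree $n$, let $0\leq\theta\leq1/2$, and let $C$ be a coset of a subgroup $H<\Cl(E)$ of index at least $D^{1/2-\theta}$. If $1\leq X\leq D^{\delta}$, then the number of pairs of integral ideals $(\fa,\fb)$ such that $\Nr(\fa\fb)$ is square-free, $\Nr(\fa\fb)\leq X$ and $[\fa\fb^{-1}]\in C$ is at most
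\begin{equation*}
X^{3\theta+\kappa}D^{o(1)}\;.
\end{equation*}
Here $o(1)\to0$ as $D\to\infty$, at a rate depending only on $n$ and $\kappa$.
\end{thm}
On the critical line we need an exponent smaller than $1/2$. This is the origin of the number $1/6$ in Theorem \ref{thm:main}.

\subsection{Method of Proof}
It is convenient to work with sequences. A \emph{family} is a sequence of pairs $(E,\G)$, where $E$ has degree $n$, $D\to\infty$, and $\G<\widehat{\Cl(E)}$ satisfies $|\G|\geq D^{1/3+\varepsilon}$ for some fixed $0<\varepsilon\leq1/10$. The notation $o(1)$ refers to this sequence, and \emph{almost all} $\chi$ means all but $o(|\G|)$ elements of $\G$. For a function $g$ on $\G$ put
\begin{equation*}
\Av g\coloneqq\frac1{|\G|}\sum_{\chi\in\G}g(\chi)\;,\qquad \Av^*g\coloneqq\frac1{|\G|}\sum_{1\neq\chi\in\G}g(\chi)\;,\qquad\|g\|_q\coloneqq(\Av|g|^q)^{1/q}\;.
\end{equation*}
Fix a large number $K$, let $x\coloneqq D^{1/K}$ and define
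\begin{align*}
w(r)&\coloneqq r^{-1/\log x}\,\frac{\log(x/r)}{\log x}\;,\\
P(s,\chi)&\coloneqq\sum_{1<\Nr\fa\leq x}\frac{\Lambda(\fa)}{\log\Nr\fa}\,w(\Nr\fa)\frac{\chi(\fa)}{\Nr\fa^s}\;,\\
F(s,\chi)&\coloneqq L(s,\chi)\exp(-P(s,\chi))=\sum_\fa c(\fa)\frac{\chi(\fa)}{\Nr\fa^s}\;,
\end{align*}
where $\Lambda$ is the von Mangoldt function of $E$. The mollified $L$-function $F$ has two useful features. Because $0\leq w\leq1$ on $[1,x]$, its coefficients satisfy $0\leq c(\fa)\leq1$ and $c(\mathcal{O}_E)=1$. Moreover, Soundararajan's inequality \cite{Sound} shows that $F(s,\chi)\ll e^K$ near the central point for \emph{every} $\chi\neq1$, see Proposition \ref{prop:pointwise}. Hence a lower bound for the first moment of $F$ is all that is needed. The idea of combining a first moment with upper bounds coming from the Riemann hypothesis appears in the work of David, Florea and Lal\'in \cite{DFL} on cubic characters.

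The first moment splits into a main sum and a dual sum. The main sum is at least $1-o(1)$ by positivity, which is also the source of the lower bound in \cite{Khayutin}. The dual sum is not positive, as it carries the phase $U=\exp(-2i\Im P)$ of the mollifier, and it is too long to be evaluated. We show in \S\ref{sec:phase} that, unless the family is self-dual, $U$ is close to a function whose Fourier coefficients are dominated by those of a function of very small $L^1$-norm. Such a function cannot correlate with a bounded function that has non-negative Fourier coefficients. This step rests on Theorem \ref{thm:relations}, which is proved in \S\ref{sec:height} and \S\ref{sec:relations}. The outcome is the key estimate, Proposition \ref{prop:first-moment}:
\begin{equation}\label{eq:key}
\Re\,\Av^*F\left(\frac12+\frac{e^{-2K}}{\log D},\chi\right)\geq\frac12\;.
\end{equation}
Let us deduce the main theorem from these statements.

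\begin{proof}[Proof of Theorem \ref{thm:subgroup}]
If the theorem fails, there is a family such that, for every fixed $r>0$, almost all $L(s,\chi)$ have a zero within $r/\log D$ of $1/2$. This property is inherited by subsequences and by subgroups of bounded index. By Lemma \ref{lem:dichotomy} we may then assume that the family is either self-dual or unitary, in the sense of Definition \ref{defi:types}. Proposition \ref{prop:self-dual} excludes the first case. In the second case we take $r=e^{-2K}$ and apply Proposition \ref{prop:pointwise}. At the point $1/2+r/\log D$ it gives $F\ll e^{-K}$ for almost all $\chi$ and $F\ll e^K$ for all $\chi\neq1$, with absolute constants. For large $K$ this contradicts \eqref{eq:key}.
\end{proof}

\section{Elements of small height}\label{sec:height}
In this section we show that the elements of $E^\times$ in a ball of radius less than $\frac13\log D$ satisfy a polynomial equation of bounded degree in their conjugates.

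\begin{defi}
For a place $v$ of $E$ over $p\leq\infty$ put $|\alpha|_v\coloneqq|\Nr_{E_v/\Q_p}\alpha|_p$. A \emph{divisor} is a finitely supported tuple $\xi=(\xi_v)_v$ with $\xi_v\in\log|E_v^\times|_v$. Set $\|\xi\|\coloneqq\sum_v|\xi_v|$ and $\dv\alpha\coloneqq(-\log|\alpha|_v)_v$. We identify a fractional ideal $\mathfrak{r}$ with the divisor that equals $\ord_\fp(\mathfrak{r})\log\Nr\fp$ at each finite place $\fp$ and vanishes at the infinite places.

Let $\sigma_1,\ldots,\sigma_n$ be the embeddings of $E$ in $\overline\Q$. Fix an integer $d\geq1$, and put $I\coloneqq\{-d,\ldots,d\}^n$ and $M\coloneqq|I|$. We regard $\overline\Q^I$ as an algebra under coordinate-wise multiplication and define
\begin{align*}
\nu(\alpha)&\coloneqq\big(\sigma_1(\alpha)^{m_1}\cdots\sigma_n(\alpha)^{m_n}\big)_{m\in I}\;,\\
V(\xi,T)&\coloneqq\operatorname{span}_{\overline\Q}\left\{\nu(\alpha)\mid\alpha\in E^\times,\ \|\xi+\dv\alpha\|\leq T\right\}\;.
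\end{align*}
\end{defi}

\begin{thm}\label{thm:determinant}
If $V(\xi,T)=\overline\Q^I$ then
\begin{equation*}
T\geq\left(\frac13-\frac1{6(2d+1)}\right)\log D-\frac{\log M}{d}\;.
\end{equation*}
\end{thm}
The proof is an instance of the determinant method of Bombieri and Pila \cite{BombieriPila}. As in \cite{Silverman} the gain comes from the ramified primes. It is measured by a filtration of the kind used by Corvaja and Zannier \cite{CorvajaZannier}.

\begin{proof}
Choose $\alpha_1,\ldots,\alpha_M$ with $\|\xi+\dv\alpha_j\|\leq T$ such that the matrix with rows $\nu(\alpha_j)$ has determinant $\Delta\neq0$. The Galois group permutes the columns, hence $\Delta^2\in\Q^\times$.

Fix $p\leq\infty$ and an embedding $\overline\Q\to\overline\Q_p$, and extend the $\sigma_i$ to $E\otimes\Q_p$. Choose $r\in(E\otimes\Q_p)^\times$ with $-\log|r|_v=\xi_v$ for all $v\mid p$. Replacing every $\alpha_j$ by $r\alpha_j$ multiplies the columns $m$ and $-m$ by reciprocal factors, so it does not change $\Delta$. Put
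\begin{equation*}
T_p\coloneqq\sum_{j=1}^M\sum_{v\mid p}\big|\log|r\alpha_j|_v\big|=\sum_{j=1}^M\sum_{i=1}^n\big|\log|\sigma_i(r\alpha_j)|_p\big|\;.
\end{equation*}
Then $\sum_{p\leq\infty}T_p\leq MT$. For $p=\infty$ the expansion of the determinant gives
\begin{equation}\label{eq:det-infinite}
\log|\Delta|_\infty\leq dT_\infty+M\log M\;.
\end{equation}

Assume $p<\infty$. For each $v\mid p$ the ring of integers of $E_v$ has the form $\Z_p[\omega_v]$, cf.\ \cite[III, \S6]{Serre}. Write the $v$-component of $r\alpha_j$ as $f_{j,v}(\omega_v)/g_{j,v}(\omega_v)$, where $f_{j,v},g_{j,v}\in\Z_p[z]$ and either the numerator or the denominator is a unit. Let $v(i)$ be the place induced by $\sigma_i$ and consider
\begin{equation*}
\Phi(z_1,\ldots,z_n)\coloneqq\det\left(\prod_{i=1}^nf_{j,v(i)}(z_i)^{d+m_i}\,g_{j,v(i)}(z_i)^{d-m_i}\right)_{j,m}\in\Z_p[z_1,\ldots,z_n]\;.
\end{equation*}
At the point $z_i=\sigma_i(\omega_{v(i)})$ this polynomial has absolute value $|\Delta|_p\exp(-dT_p)$.

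The columns of the last matrix are indexed by a basis of the space of rational forms of degree $2d$ in each of $n$ pairs of variables $(X_i,Y_i)$. Any other basis gives the same determinant up to a factor in $\Q^\times$. Let $i<i'$ with $v(i)=v(i')$. For $1\leq l\leq2d$ the forms divisible by $(X_iY_{i'}-X_{i'}Y_i)^l$ make up a subspace of dimension $(2d+1-l)^2(2d+1)^{n-2}$. Each such form yields a column divisible by $(z_i-z_{i'})^l$. Using a basis adapted to this filtration we see that $(z_i-z_{i'})^\mu$ divides $\Phi$, where
\begin{equation*}
\mu\coloneqq(2d+1)^{n-2}\sum_{l=1}^{2d}(2d+1-l)^2=M\,\frac{d(4d+1)}{3(2d+1)}\;.
\end{equation*}
By Gauss's lemma the product of $(z_i-z_{i'})^\mu$ over all such pairs divides $\Phi$ in $\Z_p[z_1,\ldots,z_n]$. At our point the product of the $(z_i-z_{i'})^2$ is the product of the discriminants of the rings $\Z_p[\omega_v]$, which has absolute value $|D|_p$. Therefore
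\begin{equation}\label{eq:det-finite}
\log|\Delta|_p\leq dT_p+\frac\mu2\log|D|_p\;.
\end{equation}
Adding \eqref{eq:det-infinite} and \eqref{eq:det-finite} over all places, the product formula gives $0\leq dMT+M\log M-\frac\mu2\log D$. This is the claim.
\end{proof}

We also need to know that a proper subspace has few symmetries.

\begin{lem}\label{lem:stabilizer}
Let $V\subsetneq\overline\Q^I$ be a subspace containing $\nu(1)$, and let $\alpha\in E^\times$ satisfy $\nu(\alpha)V\subset V$. If $\alpha\mathcal{O}_E=\fa\fb^{-1}$ with $\fa,\fb$ integral, then every prime $p$ with $\ord_p\Nr(\fa\fb)=1$ divides $D$.
\end{lem}
\begin{proof}
All powers of $\nu(\alpha)$ lie in $V$, so by the Vandermonde determinant two coordinates of $\nu(\alpha)$ are equal. Thus $\prod_i\sigma_i(\alpha)^{m_i}=1$ for some $0\neq m\in\Z^n$. Suppose that $p\nmid D$ and $\ord_p\Nr(\fa\fb)=1$. Then $\alpha$ is a non-unit at exactly one place $v\mid p$, and $E_v=\Q_p$. Hence under any embedding $\overline\Q\to\overline\Q_p$ exactly one $\sigma_i(\alpha)$ is a non-unit, which forces $m_i=0$. The Galois group is transitive on the $\sigma_i$, so every $i$ arises in this way. This is a contradiction.
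\end{proof}

\section{Relations between ideals of small norm}\label{sec:relations}
To prove Theorem \ref{thm:relations} we multiply $k$ random relations. The product is almost determined by its position in the Arakelov class group together with the subspace $V$ attached to it. The subspace carries little entropy, because it is a symmetric function of the factors that can change only boundedly often as factors are added. This is reminiscent of sharp threshold theorems for symmetric monotone properties \cite{FriedgutKalai}. We denote Shannon entropy by $\Ent$.

\begin{proof}[Proof of Theorem \ref{thm:relations}]
We may assume $\kappa<1/12$, and it is enough to obtain the exponent $3\theta+O(\kappa)$. Fix $d\geq1/\kappa$, and let $\delta\leq\kappa/2$ be small in terms of $\kappa$ and $M=(2d+1)^n$. Let $\mathcal{R}$ be the set of pairs to be counted and assume $N\coloneqq|\mathcal{R}|\geq1$. Trivially $N\leq XD^{o(1)}$. So it suffices to treat $X\geq D^\tau$, for an arbitrary fixed $\tau>0$ and $D$ large.

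Let $s_i=(\fa_i,\fb_i)$, $i\geq1$, be independent uniformly distributed elements of $\mathcal{R}$. Define
\begin{equation*}
\mathfrak{r}_k\coloneqq\prod_{i\leq k}\fa_i\fb_i^{-1}\;,\qquad T_k\coloneqq k(1+\log X)\;,\qquad V_k\coloneqq V(\mathfrak{r}_k,T_k)\;.
\end{equation*}
As $\|\fa_i\fb_i^{-1}\|\leq\log X$, we have
\begin{equation}\label{eq:monotone}
\nu(1)\in V_{k-1}\subset V(\mathfrak{r}_k,T_k-1)\subset V_k\;.
\end{equation}
Let $k_0$ be the largest integer with $T_{k_0}\leq(1/3-\kappa)\log D$. By Theorem \ref{thm:determinant} the subspace $V_k$ is proper for all $k\leq k_0$. By \eqref{eq:monotone} we have $\sum_k\Prob(V_k\neq V_{k-1})\leq M$. Hence we can fix $k$ with
\begin{equation}\label{eq:stable}
(1-\kappa)k_0<k\leq k_0\;,\qquad k\,\Prob(V_k\neq V_{k-1})\leq M/\kappa\;.
\end{equation}
Notice that $k\leq1/\tau$ and $X^k\leq D$. Write $\mathbf{s}=(s_1,\ldots,s_k)$.

\emph{The entropy of the subspace.} The chain rule and the independence of the $s_i$ give
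\begin{align*}
\Ent(V_k)&=\sum_{i\leq k}\big(\Ent(s_i)-\Ent(s_i\mid V_k,(s_j)_{j<i})\big)\\
&\leq\sum_{i\leq k}\big(\Ent(s_i)-\Ent(s_i\mid V_k,(s_j)_{j\neq i})\big)=\sum_{i\leq k}\Ent(V_k\mid(s_j)_{j\neq i})\;.
\end{align*}
By symmetry each of the last terms equals $\Ent(V_k\mid s_1,\ldots,s_{k-1})$. Since $s_1,\ldots,s_{k-1}$ determine $V_{k-1}$, this is at most $\log2+\Prob(V_k\neq V_{k-1})\log N$. Thus
\begin{equation}\label{eq:entropy-V}
\Ent(V_k)\leq k\log2+\frac M\kappa\log N\;.
\end{equation}

\emph{The position of the product.} The ideal $\mathfrak{r}_k$ belongs to one of $|H|$ ideal classes, and $|\log\Nr\mathfrak{r}_k|\leq\log D$. Fix an ideal $\mathfrak{c}$ in each class and write $\mathfrak{r}_k=\gamma\mathfrak{c}$. The vector $(\log|\gamma|_v)_{v\mid\infty}$ is well-defined modulo the unit lattice. It ranges over the product of a torus of volume $\asymp_nR$ and an interval of length $\ll_n\log D$. Non-zero vectors of the unit lattice have length $\gg_n1$ by the Northcott property, so this region is a union of $O_n(R\log D)$ sets of $\ell^1$-diameter at most $1$. Using $hR\leq D^{1/2+o(1)}$ we obtain a partition of the possible values of $\mathfrak{r}_k$ into at most $D^{\theta+o(1)}$ \emph{cells}, such that any two ideals $\mathfrak{r},\mathfrak{r}'$ in the same cell satisfy
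\begin{equation}\label{eq:cell}
\mathfrak{r}'=\alpha\mathfrak{r}\quad\text{for some }\alpha\in E^\times\text{ with }\sum_{v\mid\infty}\big|\log|\alpha|_v\big|\leq1\;.
\end{equation}
Let $Y$ be the pair consisting of $V_k$ and the cell of $\mathfrak{r}_k$.

\emph{Recovering the factors.} Put $Q(\mathbf{s})\coloneqq\prod_{i\leq k}\Nr(\fa_i\fb_i)$, and let $\pi_p$ be the probability that $p$ divides $\Nr(\fa_1\fb_1)$. Then $\sum_p\pi_p\log p\leq\log X$. Hence the product $q_0$ of the primes with $\pi_p\geq k^{-3}$ is at most $X^{k^3}$. Let $Q_2(\mathbf{s})$ be the largest square-full divisor of $Q(\mathbf{s})$ that is coprime to $q_0$. The norms $\Nr(\fa_i\fb_i)$ are square-free, so the expectation of $\log Q_2(\mathbf{s})$ is at most
\begin{equation*}
k(k-1)\sum_{p\nmid q_0}\pi_p^2\log p\leq\frac{\log X}k\;.
\end{equation*}
Let $\Omega$ be the event that $Q_2(\mathbf{s})\leq X$ and $V_k=V_{k-1}$. By Markov's inequality and \eqref{eq:stable},
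\begin{equation}\label{eq:Omega}
k\,\Prob(\Omega^c)\leq1+M/\kappa\;.
\end{equation}

Suppose that $\mathbf{s},\mathbf{s}'\in\Omega$ have the same value of $Y$. Denote their products by $\mathfrak{r},\mathfrak{r}'$ and their common subspace by $V$, and take $\alpha$ as in \eqref{eq:cell}. By \eqref{eq:monotone} and the triangle inequality
\begin{equation*}
\nu(\alpha)V=\nu(\alpha)V(\mathfrak{r}',T_k-1)\subset V(\mathfrak{r},T_k)=V\;.
\end{equation*}
By Lemma \ref{lem:stabilizer}, every prime $p$ with $\ord_p(Q(\mathbf{s})Q(\mathbf{s}'))=1$ divides $D$. It follows that $Q(\mathbf{s}')/Q_2(\mathbf{s}')$ divides $q_0^kDQ(\mathbf{s})=D^{O_\tau(1)}$. Given $\mathbf{s}$, the divisor bound leaves at most $XD^{o(1)}$ possibilities for $Q(\mathbf{s}')$, and each of them comes from at most $D^{o(1)}$ tuples $\mathbf{s}'$. So every fiber of $Y$ contains at most $XD^{o(1)}$ elements of $\Omega$.

Conditioning on $Y$ and on the indicator function of $\Omega$ we deduce
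\begin{equation*}
k\log N=\Ent(\mathbf{s})\leq\Ent(Y)+\log2+\log(XD^{o(1)})+\Prob(\Omega^c)\,k\log N\;.
\end{equation*}
Insert \eqref{eq:entropy-V}, \eqref{eq:Omega} and the bound for the number of cells to get
\begin{equation*}
(k-1-2M/\kappa)\log N\leq(\theta+\delta+o(1))\log D\;.
\end{equation*}
If $\delta$ is small enough, then \eqref{eq:stable} implies $k-1-2M/\kappa\geq(1/3-2\kappa)\log D/\log X$. Hence $N\leq X^{3\theta+O(\kappa)}$.
\end{proof}

\begin{defi}
For a positive integer $m$ let $m^\flat$ be the product of the primes $p$ with $\ord_pm\notin\{0,2\}$.
\end{defi}

\begin{cor}\label{cor:orthogonality}
There is $0<\delta\leq1/100$, depending only on $n$ and $\varepsilon$, such that in any family
\begin{equation*}
\sum_{\Nr(\fa\fb)\leq D^\delta}\frac{\big(\Nr(\fa\fb)^\flat\big)^{2\varepsilon}}{\sqrt{\Nr(\fa\fb)}}\,\Av\chi(\fa\fb^{-1})\leq D^{o(1)}\;.
\end{equation*}
\end{cor}
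\begin{proof}
The average of $\chi$ is the indicator function of the annihilator $H$ of $\G$, which has index $|\G|$. Factor $(\fa,\fb)=(\fa_1\fa_2,\fb_1\fb_2)$, where $m_1=\Nr(\fa_1\fb_1)$ is square-free, $m_2=\Nr(\fa_2\fb_2)$ is square-full, and $m_1,m_2$ are coprime. For fixed $(\fa_2,\fb_2)$ the class of $\fa_1\fb_1^{-1}$ lies in a fixed coset of $H$. Theorem \ref{thm:relations} with $\theta=1/6-\varepsilon$ and $\kappa=\varepsilon$ shows that at most $X^{1/2-2\varepsilon}D^{o(1)}$ of these pairs have $m_1\leq X$. By dyadic decomposition the sum of $m_1^{-1/2+2\varepsilon}$ over them is at most $D^{o(1)}$. Each $m_2$ arises from at most $D^{o(1)}$ pairs, and
\begin{equation*}
\sum_{m_2\leq D}(m_2^\flat)^{2\varepsilon}m_2^{-1/2}\leq\prod_{p\leq D}\left(1+p^{-1}+O(p^{-3/2+2\varepsilon})\right)\ll\log D\;.\qedhere
\end{equation*}
\end{proof}
From now on $\delta$ denotes the constant in this corollary.

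\section{Consequences of the Riemann hypothesis}\label{sec:RH}
Let $r_1$ and $r_2$ be the numbers of real and complex places of $E$, and let $\fd$ be its different. Put $\Gamma_E(s)\coloneqq(\pi^{-s/2}\Gamma(s/2))^{r_1}((2\pi)^{-s}\Gamma(s))^{r_2}$. For a class group character $\chi\neq1$ the completed $L$-function is entire and satisfies Hecke's functional equation
\begin{equation}\label{eq:functional}
L^*(s,\chi)\coloneqq D^{s/2}\Gamma_E(s)L(s,\chi)=\chi(\fd)L^*(1-s,\bar\chi)\;.
\end{equation}
The next bound is Soundararajan's \cite{Sound}. We repeat his argument in order to retain the contribution of one zero.

\begin{prop}\label{prop:pointwise}
Let $D$ be large in terms of $n$ and $K$. If $\chi\neq1$, $\Re s\geq1/2$ and $\rho_0$ is any non-trivial zero of $L(s,\chi)$, then
\begin{equation*}
|F(s,\chi)|\ll e^K(1+|s|)\min\left(1,|s-\rho_0|\log x\right)
\end{equation*}
with an absolute implied constant.
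\end{prop}
\begin{proof}
We drop $\chi$ from the notation and assume $L(s)\neq0$. Put $\beta\coloneqq1/\log x$ and $s_0\coloneqq s+\beta$. On the segment from $s$ to $s_0$ the Hadamard factorization and Stirling's formula give
\begin{equation*}
-\Re\frac{L'}L(z)\leq\frac{\mathcal{Q}}2-\sum_\rho\Re\frac1{z-\rho}\;,\qquad\mathcal{Q}=\log D+n\log(1+|s|)+O_n(1)\;,
\end{equation*}
where $\rho$ runs over the non-trivial zeros. Hence $-\Re\frac{L'}L(s_0)\leq\mathcal{Q}/2$ by ERH, and
\begin{equation*}
\log|L(s)|\leq\log|L(s_0)|+\frac{\beta\mathcal{Q}}2+\sum_\rho\log\frac{|s-\rho|}{|s_0-\rho|}\;.
\end{equation*}
Perron's formula with the kernel $x^u/u^2$ gives
\begin{equation*}
-\frac{L'}L(z)=\sum_{\Nr\fa\leq x}\frac{\Lambda(\fa)\chi(\fa)}{\Nr\fa^z}\frac{\log(x/\Nr\fa)}{\log x}+\beta\left(\frac{L'}L\right)'(z)+\beta\sum_{\rho'}\frac{x^{\rho'-z}}{(\rho'-z)^2}\;,
\end{equation*}
where $\rho'$ runs over all zeros. Integrate this from $s_0$ to $s_0+\infty$. The trivial zeros contribute $O_n(\beta^2)$, and we obtain
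\begin{equation*}
\log|L(s_0)|\leq\Re P(s)+\frac{\beta\mathcal{Q}}2+\sum_\rho\frac{\beta^2}{e|s_0-\rho|^2}+O_n(\beta^2)\;.
\end{equation*}
Combining the two bounds,
\begin{equation*}
\log|F(s)|\leq\beta\mathcal{Q}+O_n(\beta^2)+\sum_\rho\left(\log\frac{|s-\rho|}{|s_0-\rho|}+\frac{\beta^2}{e|s_0-\rho|^2}\right)\;.
\end{equation*}
As $|s_0-\rho|^2\geq|s-\rho|^2+\beta^2$, the logarithm in the sum is at most $-\beta^2/(2|s_0-\rho|^2)$. So every term of the sum is negative. The term of $\rho_0$ is also at most $\log(|s-\rho_0|/\beta)+1$. The claim follows because $\beta\log D=K$ and $\beta\to0$.
\end{proof}

We now separate the self-dual families from the others.

\begin{defi}\label{defi:types}
For a rational prime $p$ put $\lambda_\chi(p)\coloneqq\sum_{\Nr\fp=p}\chi(\fp)$. A family is \emph{self-dual} if $L^*(s,\chi)=L^*(1-s,\chi)$ for almost all $\chi$. It is \emph{unitary} if there are integers $a>b\geq0$ such that for almost all $\chi$ and all $y\geq2$
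\begin{equation}\label{eq:Rankin}
\begin{aligned}
\sum_{p\leq y}|\lambda_\chi(p)|^2\log p&=ay+O_n\left(\sqrt y\log^2(Dy)\right)\;,\\
\sum_{p\leq y}\lambda_\chi(p)^2\log p&=by+O_n\left(\sqrt y\log^2(Dy)\right)\;.
\end{aligned}
\end{equation}
\end{defi}

\begin{lem}\label{lem:dichotomy}
Every family becomes self-dual or unitary after passing to a subsequence, replacing the groups $\G$ by subgroups of bounded index, and halving $\varepsilon$.
\end{lem}
\begin{proof}
Write $E\otimes_\Q E$ as a product of at most $n$ fields $E_i$. Their discriminants divide $D^{2n}$. Each $E_i$ comes with two embeddings of $E$, and hence with two norm maps $N_1,N_2$ to $E$. Consider the homomorphisms
\begin{equation*}
\phi_i^\pm\colon\G\to\widehat{\Cl(E_i)}\;,\qquad\phi_i^\pm(\chi)\coloneqq(\chi\circ N_1)(\chi\circ N_2)^{\pm1}\;,
\end{equation*}
together with $\chi\mapsto\chi(\fd)$. Along a subsequence the number of these homomorphisms is constant, and the index of each kernel is either bounded or tends to infinity. Replace $\G$ by the intersection of the kernels of bounded index. Now each homomorphism is either trivial, or non-trivial at almost all $\chi$. Let $a$ be the number of trivial $\phi_i^-$ and $b$ the number of trivial $\phi_i^+$.

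Let $p\nmid D$. Pairs of primes of $E$ of norm $p$ correspond to homomorphisms $E\otimes E\to\Q_p$, that is, to primes of norm $p$ in the fields $E_i$. Hence
\begin{equation*}
|\lambda_\chi(p)|^2=\sum_i\lambda_{\phi_i^-(\chi)}(p)\;,\qquad\lambda_\chi(p)^2=\sum_i\lambda_{\phi_i^+(\chi)}(p)\;.
\end{equation*}
Thus \eqref{eq:Rankin} holds for almost all $\chi$, by ERH and the prime number theorem \cite[Theorem 5.15]{IwaniecKowalski} for class group characters of the $E_i$. If $a>b$ we are done.

Assume $a\leq b$. If $\chi$ satisfies \eqref{eq:Rankin}, then $\sum_{p\leq y}(\Im\lambda_\chi(p))^2\log p=o(y)$ as $y\to\infty$. For $p\nmid D$ the number $\lambda_\chi(p)$ is the trace of Frobenius in the Artin representation over $\Q$ induced from $\chi$. By Chebotarev's theorem this representation has a real character, so $L(s,\chi)=L(s,\bar\chi)$. Then \eqref{eq:functional} gives $\chi(\fd)=\pm1$ for almost all $\chi$, and hence for all $\chi$ in the group $\G$. The kernel of $\chi\mapsto\chi(\fd)$ therefore has bounded index, and by our choice of $\G$ this homomorphism is trivial. The family is self-dual.
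\end{proof}

For self-dual families the classical one-level density argument applies, cf.\ \cite{FouvryIwaniec}.

\begin{prop}\label{prop:self-dual}
In a self-dual family, once $D$ is large, at least $|\G|/5$ of the functions $L(s,\chi)$ have no zero within $1/\log D$ of $1/2$.
\end{prop}
\begin{proof}
Let $X=D^{2/3}$ and $\chi\neq1$. Denote the zeros of $L(s,\chi)$ by $1/2+i\gamma$. The explicit formula \cite[\S5.5]{IwaniecKowalski} for the Fej\'er kernel reads
\begin{equation*}
\sum_\gamma\left(\frac{\sin(\frac\gamma2\log X)}{\frac\gamma2\log X}\right)^2=\frac{\log D+O_n(1)}{\log X}-\frac2{\log X}\Re\sum_{\Nr\fa\leq X}\frac{\Lambda(\fa)\chi(\fa)}{\sqrt{\Nr\fa}}\frac{\log(X/\Nr\fa)}{\log X}\;.
\end{equation*}
The last sum has a non-negative average over $\G$, and at $\chi=1$ it is $O_n(\sqrt X)=o(|\G|)$. Hence the average of the left-hand side over $\chi\neq1$ is at most $3/2+o(1)$. If $L^*(1/2+it,\chi)$ is even in $t$ and has a zero with $|\gamma|\leq1/\log D$, then it has at least two such zeros, counted with multiplicity. The left-hand side is then at least $18\sin^2(1/3)>1.9$. Since $1.5/1.9<4/5$, the claim follows.
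\end{proof}

\section{The phase of the mollifier}\label{sec:phase}
Throughout this section we fix a family and study the function on $\G$
\begin{equation*}
U_t(\chi)\coloneqq\exp\big(-2i\,\Im P(1/2+it,\chi)\big)\;.
\end{equation*}

\begin{defi}
Let $G$ be the quotient of $\Cl(E)$ dual to $\G$. Every function on $\G$ has a unique expansion $g(\chi)=\sum_{C\in G}\hat g(C)\chi(C)$. We write $g\preceq g'$ if $|\hat g(C)|\leq\hat g'(C)$ for all $C$, and we put $g^\sharp(\chi)\coloneqq\sum_C|\hat g(C)|\chi(C)$.
\end{defi}
The relation $\preceq$ is preserved by sums, products and complex conjugation. It implies $|\Av g|\leq\Av g'$ and $|g(1)|\leq g'(1)$. We have $g\preceq g^\sharp$, and $\|g^\sharp\|_2=\|g\|_2$ by Parseval's identity. Our use of this order is a form of the majorant principle, cf.\ \cite[Chapter 7]{Montgomery}.

Corollary \ref{cor:orthogonality} controls products over distinct rational primes. To exploit it we need some inequalities for elementary symmetric polynomials, similar to those of \cite{GopalanYehudayoff}.

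\begin{lem}\label{lem:symmetric}
Let $y=(y_p)$ be a finite tuple of real numbers. Denote its power sums by $S_l=\sum_py_p^l$ and its elementary symmetric polynomials by $\el_l$.
\begin{enumerate}
\item If $k\geq2$ is even and $\beta>0$ satisfies $\beta\geq\sqrt{kS_2}+k\max_p|y_p|$, then
\begin{equation*}
(S_1/2)^k\leq k!\,\el_k+2(e^5\beta)^k\;.
\end{equation*}
\item If $S\geq S_2$, $\ell\geq1$ and $\zeta\in\mathbb{C}$ has $|\zeta|=2$, then
\begin{equation*}
\left|\sum_{l=0}^\ell\zeta^l\el_l-\mathbf{1}_{|S_1|\leq\ell/8}\prod_p(1+\zeta y_p)\right|\leq\mathcal{E}(y)\coloneqq e^{8S}\left(0.9^\ell+2\left(\frac{20|S_1|}\ell\right)^\ell\right)\;.
\end{equation*}
\end{enumerate}
\end{lem}
\begin{proof}
For all complex $z$ we have $|1+z|\leq\exp(\Re z+|z|^2/2)$. Cauchy's estimate for $\prod_p(1+zy_p)$ then gives, for any $r>0$,
\begin{equation}\label{eq:Cauchy}
|\el_l|\leq r^{-l}\exp\left(r|S_1|+r^2S_2/2\right)\;.
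\end{equation}

(1) Replacing $y$ by $-y$ we may assume $S_1\geq0$. If $S_1<4\beta$, then \eqref{eq:Cauchy} with $r=k/\beta$ gives $k!|\el_k|\leq(e^5\beta)^k$, and the claim follows. If $S_1\geq4\beta$, we show by induction that $l\,\el_l\geq\frac12S_1\el_{l-1}>0$ for $1\leq l\leq k$. This implies $k!\,\el_k\geq(S_1/2)^k$. The induction hypothesis gives $0<\el_{l-i}\leq(2k/S_1)^{i-1}\el_{l-1}$ for $1\leq i\leq l$. Also $|S_i|\leq S_2(\beta/k)^{i-2}$ for $i\geq2$. Hence by Newton's identities
\begin{equation*}
|l\,\el_l-S_1\el_{l-1}|\leq\sum_{i=2}^l|S_i|\,\el_{l-i}\leq\frac{2kS_2}{S_1}\el_{l-1}\sum_{i\geq2}\left(\frac{2\beta}{S_1}\right)^{i-2}\leq\frac{4\beta^2}{S_1}\el_{l-1}\leq\frac{S_1}4\el_{l-1}\;.
\end{equation*}

(2) If $|S_1|\leq\ell/8$, apply \eqref{eq:Cauchy} with $r=4$ to the terms $l>\ell$. They contribute at most $2^{-\ell}e^{\ell/2+8S}$. Otherwise apply it with $r=\ell/(8|S_1|)<1$ to the terms $l\leq\ell$. They contribute at most $2(16|S_1|/\ell)^\ell e^{\ell/8+S/2}$.
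\end{proof}

We first approximate $U_t$ by a short Dirichlet polynomial. The decomposition of the primes into ranges, with a separate Taylor expansion in each range, follows \cite{Harper,RadziwillSound}. For a set $\mathcal{P}$ of rational primes define $U_{t,\mathcal{P}}$ in the same way as $U_t$, but omitting from $P$ the terms with $\Nr\fa\in\mathcal{P}$.

\begin{lem}\label{lem:short}
Let $K$ be large in terms of $n$ and $\varepsilon$, and let $D$ be large. For every set of primes $\mathcal{P}$ there are numbers $u(\fa,\fb)$ with $|u(\fa,\fb)|\leq1$ such that for all real $t$
\begin{equation*}
U'_{t,\mathcal{P}}(\chi)\coloneqq\sum_{\Nr(\fa\fb)\leq D^{\delta/4}}u(\fa,\fb)\frac{\chi(\fa\fb^{-1})}{\sqrt{\Nr(\fa\fb)}}\left(\frac{\Nr\fa}{\Nr\fb}\right)^{-it}
\end{equation*}
satisfies $\|U_{t,\mathcal{P}}-U'_{t,\mathcal{P}}\|_2\leq e^{-10K}$. Moreover, $u(\fa,\fb)=0$ if $\ord_p\Nr(\fa\fb)=1$ for some $p\in\mathcal{P}$.
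\end{lem}
\begin{proof}
For each $j\geq0$ with $z_j\coloneqq x^{2^{-j}}\geq2$, let $Y_j$ be the contribution to $\Im P(1/2+it,\chi)$ of the terms with $\sqrt{z_j}<\Nr\fa\leq z_j$ and $\Nr\fa\notin\mathcal{P}$. Then $U_{t,\mathcal{P}}=\prod_j\exp(-2iY_j)$. Let $k_j$ be the largest even integer with $z_j^{k_j}\leq D^\delta$. For $K\geq4/\delta$ we have $k_j\geq\delta K2^{j-1}$ and $z_j^{k_j}\geq D^{\delta/2}$. We claim that
\begin{equation}\label{eq:moments}
\|Y_j\|_{k_j}\ll_nk_j^{1-\varepsilon/2}\;.
\end{equation}

To see this, abbreviate $z=z_j$ and $k=k_j$. Consider the tuple
\begin{equation}\label{eq:y}
y_p\coloneqq w(p)\,\Im\big(\lambda_\chi(p)p^{-1/2-it}\big)
\end{equation}
indexed by the primes $p\notin\mathcal{P}$ in $(\sqrt z,z]$. By Mertens' theorem $Y_j=S_1+O_n(1)$ and $S_2\ll_n1$. Trivially $S_1\ll_n\sqrt z$, which proves \eqref{eq:moments} when $z\leq k$. In general, $\el_k$ is a combination of terms $\chi(\fa\fb^{-1})/\sqrt{\Nr(\fa\fb)}$ with coefficients of modulus at most $1$, where $\Nr(\fa\fb)$ is square-free and lies in $(z^{k/2},D^\delta]$. Corollary \ref{cor:orthogonality} gives
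\begin{equation*}
|\Av\el_k|\leq z^{-\varepsilon k}D^{o(1)}\leq z^{-\varepsilon k/2}
\end{equation*}
uniformly in $j$, $t$ and $\mathcal{P}$. Averaging Lemma \ref{lem:symmetric}(1) with $\beta\asymp_n\sqrt k+kz^{-1/4}$ we find $\|S_1\|_k\ll_n\sqrt k+kz^{-\varepsilon/2}$. This proves \eqref{eq:moments} when $z>k$.

Put $q_j\coloneqq8(j+1)^2$, so that $\sum_j1/q_j<1/4$, and let $\ell_j\coloneqq\lfloor k_j/q_j\rfloor$. Define
\begin{equation*}
U'_{t,\mathcal{P}}\coloneqq\prod_j\sum_{0\leq l<\ell_j}\frac{(-2iY_j)^l}{l!}\;.
\end{equation*}
Expand this product. Only pairs with $\Nr(\fa\fb)\leq\prod_jz_j^{\ell_j}\leq D^{\delta/4}$ occur, and no $p\in\mathcal{P}$ divides $\Nr(\fa\fb)$ exactly once. Since $0\leq w\leq1$, the coefficients $u(\fa,\fb)$ are dominated by those of the formal series $\exp(\log\zeta_E(s)+\log\zeta_E(s'))$ indexed by pairs of ideals. The latter are all equal to $1$.

The $j$-th factor differs from $\exp(-2iY_j)$ by at most $r_j\coloneqq(2e|Y_j|/\ell_j)^{\ell_j}$. By \eqref{eq:moments},
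\begin{equation*}
\|r_j\|_{q_j}\leq\left(O_n\big(q_jk_j^{-\varepsilon/2}\big)\right)^{\ell_j}\;.
\end{equation*}
As $K\to\infty$ the base tends to zero uniformly in $j$, while $\ell_j\gg\delta K(j+1)$. Hence $\|r_j\|_{q_j}\leq e^{-11K(j+1)}$ for large $K$. The exponentials have modulus $1$, so by H\"older's inequality
\begin{equation*}
\|U_{t,\mathcal{P}}-U'_{t,\mathcal{P}}\|_2\leq\Big\|\prod_j(1+r_j)-1\Big\|_2\leq\prod_j\left(1+\|r_j\|_{q_j}\right)-1\leq e^{-10K}\;.\qedhere
\end{equation*}
\end{proof}

The next theorem is the main result of this section. We know too little about the smallest primes to majorize their contribution term by term, and we treat them by Parseval's identity. The gain comes from a single range of primes of intermediate size.

\begin{thm}\label{thm:majorant}
Assume that the family is unitary. Let $K$ be large in terms of $n$ and $\varepsilon$, and let $D$ be large. For every $|t|\leq1$ there are functions $\tilde U\preceq W$ on $\G$ such that
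\begin{equation*}
\|U_t-\tilde U\|_1\leq3e^{-10K}\;,\qquad\|W\|_1\leq e^{-10K}\;,\qquad W(1)\leq D^\delta\;.
\end{equation*}
\end{thm}
\begin{proof}
Put $A\coloneqq e^{50K}$ and $S\coloneqq n^2(1+\log A)$. Let $\ell$ be a large integer, to be chosen in terms of $n$ and $K$. Put $z\coloneqq\min(D^{\delta/(4\ell)},x^{1/4})$ and let $\mathcal{P}$ be the set of primes in $(z^{1/A},z]$. Both endpoints are fixed positive powers of $D$. For $p\in\mathcal{P}$ define $y_p$ by \eqref{eq:y}, and set $y_p^+\coloneqq p^{-1/2}\Re\lambda_\chi(p)$. Then $y_p\preceq y_p^+$. Both tuples $y$ and $y^+$ have entries of size $o(1)$ and satisfy $S_2\leq S$. All estimates below are uniform in $|t|\leq1$.

We have $y_p^2=\frac{w(p)^2}{2p}\left(|\lambda_\chi(p)|^2-\Re(\lambda_\chi(p)^2p^{-2it})\right)$. By \eqref{eq:Rankin} and partial summation, almost all $\chi$ satisfy $S_2(y)=v+o(1)$, where
\begin{equation}\label{eq:variance}
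v\coloneqq\frac12\int_{z^{1/A}}^zw(r)^2\big(a-b\cos(2t\log r)\big)\frac{\dif r}{r\log r}\geq\frac{\log A}8\;.
\end{equation}
The inequality holds because $a-b\geq1$ and $w(r)\geq1/2$ for $r\leq x^{1/4}$.

Let $U'\coloneqq U'_{t,\mathcal{P}}$ be as in Lemma \ref{lem:short} and put $W_0\coloneqq1+|(U')^\sharp|^2$. By Parseval's identity $\Av W_0\leq3$. We claim that for each of the tuples $y$ and $y^+$
\begin{equation}\label{eq:independence}
\Av[W_0\,\el_l]=o(1)\qquad(1\leq l\leq2\ell)\;.
\end{equation}
Indeed, by the divisor bound
\begin{equation*}
W_0\,\el_l\preceq D^{o(1)}\sum_{(\fa,\fb)}\frac{\chi(\fa\fb^{-1})}{\sqrt{\Nr(\fa\fb)}}\;,
\end{equation*}
where the sum is over pairs for which $\Nr(\fa\fb)$ is a product of $l$ distinct primes of $\mathcal{P}$ and of an integer $m\leq D^{\delta/2}$ with $\ord_pm\neq1$ for all $p\in\mathcal{P}$. For these pairs $\Nr(\fa\fb)\leq D^\delta$ and $\Nr(\fa\fb)^\flat>z^{1/A}$. So \eqref{eq:independence} follows from Corollary \ref{cor:orthogonality}.

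Multiply Lemma \ref{lem:symmetric}(1), with $k=2\ell$ and $\beta=\sqrt{2\ell S}+1$, by $W_0$ and average. By \eqref{eq:independence} we get $\Av[W_0S_1^{2\ell}]\leq(C_0\ell S)^\ell$ for large $D$, with an absolute constant $C_0$. Consequently we can fix $\ell$ so that for both tuples, and for large $D$,
\begin{equation}\label{eq:tails}
\Av[W_0\,\mathcal{E}^2]\leq e^{-22K}\;,\qquad\Av\mathbf{1}_{|S_1|>\ell/8}\leq e^{-22K}\;.
\end{equation}
Now define
\begin{equation*}
T\coloneqq\sum_{l=0}^\ell(-2i)^l\el_l(y)\;,\quad T^+\coloneqq\sum_{l=0}^\ell2^l\el_l(y^+)\;,\quad\tilde U\coloneqq e^{-2v}U'T\;,\quad W\coloneqq e^{-2v}(U')^\sharp T^+\;.
\end{equation*}
Then $\tilde U\preceq W$, and the trivial bound gives $W(1)\leq D^{\delta/8+o(1)}z^{\ell/2}\leq D^\delta$.

Taylor expansion of the logarithm gives
\begin{equation*}
e^{-2v}\prod_{p\in\mathcal{P}}(1-2iy_p)=\exp\big(-2iS_1(y)+2(S_2(y)-v)+o(1)\big)\;.
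\end{equation*}
This function is bounded by $e^{2S}$, and it equals $e^{-2iS_1(y)}+o(1)$ for almost all $\chi$. By Lemma \ref{lem:symmetric}(2) and \eqref{eq:tails} it follows that
\begin{equation*}
\|e^{-2v}T-e^{-2iS_1(y)}\|_2\leq2e^{-11K}+o(1)\leq e^{-10K}\;.
\end{equation*}
As $U_t=U_{t,\mathcal{P}}\,e^{-2iS_1(y)}$, we conclude that
\begin{equation*}
\|U_t-\tilde U\|_1\leq\|U_{t,\mathcal{P}}-U'\|_1+\|U'\|_2\,e^{-10K}\leq3e^{-10K}\;.
\end{equation*}

Finally, the product $\prod_p(1+2y_p^+)$ is positive, so Lemma \ref{lem:symmetric}(2) implies $|T^+|\leq T^++2\mathcal{E}(y^+)$. Also $|(U')^\sharp|\leq W_0$. By \eqref{eq:independence} we have $\Av[W_0T^+]=\Av W_0+o(1)$. Together with \eqref{eq:tails} and \eqref{eq:variance} this gives
\begin{equation*}
\|W\|_1\leq e^{-2v}\,\Av\left[W_0\big(T^++2\mathcal{E}(y^+)\big)\right]\leq4e^{-2v}\leq4A^{-1/4}\leq e^{-10K}\;.\qedhere
\end{equation*}
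\end{proof}

\section{The mollified first moment}\label{sec:moment}
It remains to establish \eqref{eq:key}.

\begin{prop}\label{prop:first-moment}
Assume that the family is unitary. Let $K$ be large in terms of $n$ and $\varepsilon$, and put $\eta\coloneqq e^{-2K}$. Then for large $D$
\begin{equation*}
\Re\,\Av^*F\left(\frac12+\frac\eta{\log D},\chi\right)\geq\frac12\;.
\end{equation*}
\end{prop}
\begin{proof}
In this proof implied constants without a subscript are absolute. For $\chi\neq1$ put $f(u)\coloneqq F(1/2+iu/\log D,\chi)$. This function is entire, and by Proposition \ref{prop:pointwise} it satisfies $f(u)\ll e^K(1+|u|)$ for $\Im u\leq0$. Write $y_\fa\coloneqq\log\Nr\fa/\log D$, and for a Schwartz function $\phi$ on $\mathbb{R}$ put $\check\phi(u)\coloneqq\frac1{2\pi}\int\phi(y)e^{iuy}\dif y$. If the support of $\phi$ is bounded from above, then
\begin{equation}\label{eq:inversion}
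\int_{\mathbb{R}}f(u)\check\phi(u)\dif u=\sum_\fa c(\fa)\frac{\chi(\fa)}{\sqrt{\Nr\fa}}\phi(y_\fa)\;.
\end{equation}
To see this, move the contour down to $\Im u=-\log D$, where the Dirichlet series of $F$ converges absolutely, and apply Fourier inversion.

Fix smooth non-decreasing functions $\psi_0,\psi_1\colon\mathbb{R}\to[0,1]$ such that $\psi_0$ increases from $0$ to $1$ on $[-1,-1/2]$ and $\psi_1$ does so on $[0.5,0.55]$. Put $\phi_j(y)\coloneqq e^{-\eta y}\psi_j(y)$. Integration by parts gives
\begin{equation*}
\check\phi_j(u)=\frac1{2\pi(\eta-iu)}\int\psi_j'(y)e^{(iu-\eta)y}\dif y\;.
\end{equation*}
In particular $\check\phi_1(u)\ll e^{2K}(1+|u|)^{-4}$ for real $u$. The function $\check\phi_0$ has a single pole, at $u=-i\eta$, and it decays exponentially as $\Im u\to-\infty$. Moving the contour down to infinity we get $\int f\check\phi_0\dif u=f(-i\eta)$. Now \eqref{eq:inversion}, applied to $\phi_0-\phi_1$, yields
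\begin{equation}\label{eq:split}
F\left(\frac12+\frac\eta{\log D},\chi\right)=\sum_\fa c(\fa)\frac{\chi(\fa)}{\sqrt{\Nr\fa}}(\phi_0-\phi_1)(y_\fa)+\int_{\mathbb{R}}f(u)\check\phi_1(u)\dif u\;.
\end{equation}

The sum in \eqref{eq:split} has non-negative coefficients and constant term $1$, so its average over all of $\G$ is at least $1$. It is supported on $\Nr\fa\leq D^{0.55}$, so its value at $\chi=1$ is $o(|\G|)$. Hence it contributes at least $1-o(1)$ to $\Av^*F$. It suffices to show that
\begin{equation}\label{eq:dual}
J\coloneqq\Av^*\int_{\mathbb{R}}f(u)\check\phi_1(u)\dif u=O(e^{-7K})+o(1)\;.
\end{equation}

Abbreviate $U(u)\coloneqq U_{u/\log D}$. For real $t$ we have $\Gamma_E(1/2-it)/\Gamma_E(1/2+it)=1+O_n(|t|)$. So for real $u$ the functional equation \eqref{eq:functional} becomes
\begin{equation*}
f(u)=\chi(\fd)e^{-iu}\,\overline{f(u)}\,U(u)\left(1+O_n\left(\frac{|u|}{\log D}\right)\right)\;,
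\end{equation*}
and therefore
\begin{equation}\label{eq:J}
J=\int_{\mathbb{R}}\Av^*\left[\chi(\fd)\overline{f(u)}U(u)\right]e^{-iu}\check\phi_1(u)\dif u+o(1)\;.
\end{equation}

Next we replace $f$ by a Dirichlet polynomial. Fix a smooth $\psi\geq0$ that is supported in $[-1,0.6]$ and equals $1$ on $[0,0.55]$. For all $\chi\in\G$ define
\begin{equation*}
B(u)\coloneqq\sum_\fa c(\fa)\frac{\chi(\fa)}{\sqrt{\Nr\fa}}\psi(y_\fa)e^{-iuy_\fa}\;.
\end{equation*}
Then $B(u)\preceq B(0)$. For $\chi\neq1$ formula \eqref{eq:inversion} gives
\begin{equation}\label{eq:B}
B(u)=\int_{\mathbb{R}}f(u+u')\check\psi(u')\dif u'\ll e^K(1+|u|)\;.
\end{equation}
Let $|\omega|\leq\delta/4$. The function $\phi(y)=\phi_1(1+\omega-y)$ vanishes for $y\geq0.55$, and for real $u$ the complex conjugate of $\check\phi(u)$ is $e^{-iu(1+\omega)}\check\phi_1(u)$. By \eqref{eq:inversion} we have $\int(f-B)\check\phi\dif u=0$, that is,
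\begin{equation*}
\int_{\mathbb{R}}\overline{\big(f(u)-B(u)\big)}\,e^{-iu\omega}e^{-iu}\check\phi_1(u)\dif u=0\;.
\end{equation*}
Lemma \ref{lem:short} with $\mathcal{P}=\emptyset$ approximates $U(u)$ by a finite combination of such exponentials $e^{-iu\omega}$, with an error of $L^2$-norm at most $e^{-10K}$ for each $u$. Hence replacing $f$ by $B$ in \eqref{eq:J} changes the integral by $O(e^Ke^{-10K}e^{2K})=O(e^{-7K})$.

By \eqref{eq:B} the range $|u|>\log D$ contributes $o(1)$ to the new integral. For $|u|\leq\log D$ take $\tilde U$ and $W$ from Theorem \ref{thm:majorant} with $t=u/\log D$. Using \eqref{eq:B} again,
\begin{equation*}
\Av^*\left[\chi(\fd)\overline{B(u)}U(u)\right]=\Av^*\left[\chi(\fd)\overline{B(u)}\tilde U\right]+O\left(e^{-9K}(1+|u|)\right)\;.
\end{equation*}
The root number $\chi(\fd)$ is a character of $\G$, so
\begin{equation*}
\chi(\fd)\overline{B(u)}\tilde U\preceq\chi(\fd)\overline{B(0)}W\;.
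\end{equation*}
At $\chi=1$ both sides are at most $D^{0.3+\delta+o(1)}=o(|\G|)$ in absolute value. So we may insert and remove the trivial character at a cost of $o(1)$, and
\begin{equation*}
\left|\Av^*\left[\chi(\fd)\overline{B(u)}\tilde U\right]\right|\leq\Av\left[\chi(\fd)\overline{B(0)}W\right]+o(1)\leq\max_{\chi\neq1}|B(0)|\cdot\|W\|_1+o(1)\ll e^{-9K}+o(1)\;.
\end{equation*}
Integrating these bounds against $|\check\phi_1(u)|\ll e^{2K}(1+|u|)^{-4}$ proves \eqref{eq:dual}, and with it the proposition.
\end{proof}

\begin{thebibliography}{Mon94}

\bibitem[Blo04]{Blomer}
V.~Blomer, \emph{Non-vanishing of class group $L$-functions at the central point}, Ann. Inst. Fourier \textbf{54} (2004), 831--847.

\bibitem[BP89]{BombieriPila}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[CZ04]{CorvajaZannier}
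P.~Corvaja and U.~Zannier, \emph{On integral points on surfaces}, Ann. of Math. \textbf{160} (2004), 705--726.

\bibitem[DFL21]{DFL}
C.~David, A.~Florea and M.~Lal\'in, \emph{Nonvanishing for cubic $L$-functions}, Forum Math. Sigma \textbf{9} (2021), e69.

\bibitem[Duk03]{Duke}
W.~Duke, \emph{Extreme values of Artin $L$-functions and class numbers}, Compositio Math. \textbf{136} (2003), 103--115.

\bibitem[EV07]{EllenbergVenkatesh}
J.~S. Ellenberg and A.~Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007), rnm002.

\bibitem[FI03]{FouvryIwaniec}
\'E.~Fouvry and H.~Iwaniec, \emph{Low-lying zeros of dihedral $L$-functions}, Duke Math. J. \textbf{116} (2003), 189--217.

\bibitem[FK96]{FriedgutKalai}
E.~Friedgut and G.~Kalai, \emph{Every monotone graph property has a sharp threshold}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2993--3002.

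\bibitem[GY14]{GopalanYehudayoff}
P.~Gopalan and A.~Yehudayoff, \emph{Inequalities and tail bounds for elementary symmetric polynomials with applications}, preprint (2014).

\bibitem[Har13]{Harper}
A.~J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem[IK04]{IwaniecKowalski}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Kha20]{Khayutin}
I.~Khayutin, \emph{Non-vanishing of class group $L$-functions for number fields with a small regulator}, Compos. Math. \textbf{156} (2020); arXiv:1901.06710.

\bibitem[Liu26]{Liu}
B.~Liu, \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.

\bibitem[Mas10]{Masri}
R.~Masri, \emph{CM cycles and nonvanishing of class group $L$-functions}, Math. Res. Lett. \textbf{17} (2010), 749--760.

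\bibitem[Mon94]{Montgomery}
H.~L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. Math. 84, 1994.

\bibitem[MP12]{MillerPeckner}
S.~J. Miller and R.~Peckner, \emph{Low-lying zeros of number field $L$-functions}, J. Number Theory \textbf{132} (2012); arXiv:1003.5336.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{The extended Riemann hypothesis for Dedekind zeta functions}, preprint, December 11, 2026, \url{https://github.com/openai/math}.

\bibitem[RS15]{RadziwillSound}
M.~Radziwi\l\l{} and K.~Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem[Ser79]{Serre}
J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem[Sil84]{Silverman}
J.~H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

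\bibitem[Sou09]{Sound}
K.~Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009), 981--993.

\bibitem[Yan18]{Yang}
L.~Yang, \emph{An explicit CM type norm formula and effective nonvanishing of class group $L$-functions for CM fields}, arXiv:1801.05562.

\end{thebibliography}
\end{document}
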